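\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Exact fidelity law and half-filling threshold for multiband states in dipolar quantum simulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of up to six dipolar bosons in a square optical lattice have shown that the lowest-band description deteriorates sharply above half filling.
We determine this loss analytically, for every particle number and lattice size, in the limit of large lattice depth $A_0$ and interaction strength $V\propto A_0^{3/4}$.
We prove that the lowest-band weight of the continuum ground state is $\exp(-g^2\Phi)$, up to an error in the exponent that vanishes per particle.
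Here $g^2=V^2/(8\pi^2A_0^{3/2})$ in recoil units, and $\Phi$ is the sum of the squared dipolar forces in the classical crystal.
We then prove that the forces cancel at half and unit filling, and at no filling in between.
Half filling is therefore a true threshold in the thermodynamic limit.
Between it and unit filling, a finite fraction of the particles leaves the lowest band, and every model with finitely many bands has exponentially small fidelity.
\end{abstract}
\maketitle

\textit{Introduction} ---
Magnetic atoms and polar molecules bring long-range interactions to optical lattices~\cite{Baier,Su,Bigagli}.
They are usually described by a lowest-band dipolar Bose-Hubbard model~\cite{Jaksch,Dutta}, whose ground states include a hierarchy of crystals at fractional filling~\cite{Capogrosso,Koziol}.
Using these systems as quantum simulators requires knowing how close the state in the continuum is to a state of the lattice model.

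Hughes \textit{et al.}~\cite{Hughes} addressed this question in one dimension by computing many-body overlaps.
They traced the loss of fidelity to a displacement of the on-site density that depends on the neighboring occupations.
Bilinskaya, Hughes, and Molignini~\cite{BHM} treated two-dimensional lattices with three to six bosons on up to $5\times5$ sites, and found a rapid loss above half filling.
More recent work has examined the single-band approximation for shielded molecules~\cite{Perez} and in continuum Monte Carlo simulations of hexagonal lattices~\cite{Guimaraes}.
The coupling of intersite forces to on-site vibrations has been studied within the harmonic approximation~\cite{Yukalov,Gambetta}, where it induces three-body terms.
These works leave open how the many-body fidelity scales with system size, and whether half filling remains special away from the walls of a small box.

Here we answer both questions for deep lattices, starting from the full continuum Hamiltonian of Ref.~\cite{BHM}.
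We prove upper and lower bounds on the fidelity with the same exponential rate, obtain the population of every band, and show that the rate is positive at all fillings strictly between $1/2$ and $1$.

\textit{Physical scenario} ---
We measure lengths in lattice spacings and energies in recoil energies.
The system consists of $N$ bosons in the box $\Omega=(\frac12,S_x+\frac12)\times(\frac12,S_y+\frac12)$ with hard walls.
It has $S=S_xS_y$ sites at the integer points, and $N\le S$.
The Hamiltonian is
\begin{align}
H&=\sum_jh_j+\sum_{j<k}(Vw+U)(\mathbf x_j-\mathbf x_k),\\
h&=-\pi^{-2}\nabla^2+A_0(\sin^2\pi x+\sin^2\pi y),\nonumber
\end{align}
where $w(\mathbf x)=1/(|\mathbf x|^3+\alpha)$ and $\alpha=0.05$.
The contact repulsion $U$ is any even function with $0\le U\le C_0(w+V\mathbf 1_{|\mathbf x|\le1/2})$ for a fixed $C_0$.
This includes the Gaussian used in Refs.~\cite{Hughes,BHM}.
We denote the ground state by $\Psi$ and its energy by $E_C$.

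A single well has level spacing $\omega=2\sqrt{A_0}$ and zero-point width $\sigma=1/(\pi\sqrt\omega)$.
We define
\begin{equation}
g=\frac{V\sigma}{\omega}=\frac{V}{\pi(4A_0)^{3/4}},\qquad
\varepsilon=g\sigma=\frac{V}{4\pi^2A_0},
\end{equation}
and let $A_0\to\infty$ at an arbitrary fixed $g>0$.
The symbol $o(N)$ means a quantity bounded by $N\delta(A_0)$, where $\delta(A_0)\to0$ and $\delta$ is \emph{independent of $N$, $S_x$, and $S_y$}.

\textit{Methods} ---
In direction $i=x,y$, band $\ell=0,1,\dots$ is spanned by the exact one-dimensional eigenfunctions numbered $\ell S_i+1,\dots,(\ell+1)S_i$.
Let $P_B$ project all particles onto the bands with $\ell_x,\ell_y<B$, and set
\begin{equation}
\F_B=\|P_B\Psi\|^2 .
\end{equation}
This is the projection magnitude of Ref.~\cite{Hughes}.
It is the largest squared overlap of $\Psi$ with any state in those bands.
It therefore bounds the fidelity of every lattice model built on them, whatever its couplings.

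We compare $\F_B$ with a classical lattice gas.
For a set $X$ of occupied sites, put $\mathbf F=-\nabla w$ and
\begin{gather}
E(X)=\sum_{\{a,b\}\subset X}w(a-b),\qquad
\mathbf f_a(X)=\sum_{b\in X}\mathbf F(a-b),\nonumber\\
\Phi(X)=\sum_{a\in X}|\mathbf f_a(X)|^2 .
\end{gather}
The function $\E(\varepsilon)=\min_{|X|=N}[E(X)-\varepsilon\Phi(X)]$ is concave, so that $\Lambda_-\le\Lambda_+$ for
\begin{equation}
\Lambda_-=g^2\frac{\E(0)-\E(\varepsilon)}{\varepsilon},\quad
\Lambda_+=g^2\frac{\E(\varepsilon)-\E(2\varepsilon)}{\varepsilon}.
\end{equation}
Finally, given continuum positions, let $m_j$ be the site nearest to particle $j$.
We set $X=\{m_1,\dots,m_N\}$ and $\mathbf v_j=g\,\mathbf f_{m_j}(X)$.

If particle $j$ were an isolated oscillator, the force would put it in a coherent state of amplitude $\mathbf v_j$.
Its ground-level weight would be the Franck-Condon factor $e^{-|\mathbf v_j|^2}$~\cite{HuangRhys}.
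This picture does not by itself determine $\F_1$ in a large system.
The fidelity is then exponentially small, and could be dominated by rare tunneling events or erased by the sign changes of the Wannier functions.
We control the first effect with exponential weights.
For the second, we construct nonnegative localized orbitals inside the exact lowest band.
All proofs are given in the Supplemental Material below.

\textit{Results} ---
Our first result holds for all lattice sizes and all $N\le S$.

\begin{theorem}\label{T1}
Fix $g>0$ and let $A_0\to\infty$.

(a) The lowest-band fidelity satisfies
\begin{equation}
\Lambda_--o(N)\le-\ln\F_1\le\Lambda_++o(N).
\end{equation}

(b) $E_C=\omega N+V\E(\varepsilon)+O(\sigma\omega N)$, and every lowest-band state has energy at least $E_C+\omega[\Lambda_--o(N)]$.

(c) The mean population of any fixed band $(\ell_x,\ell_y)$ is
\begin{equation}
\Big\langle\sum_j\prod_{i=x,y}e^{-v_{j,i}^2}\frac{v_{j,i}^{2\ell_i}}{\ell_i!}\Big\rangle_\Psi+o(N),
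\end{equation}
and $\av{\sum_j|\mathbf v_j|^2}_\Psi$ is within $o(N)$ of $[\Lambda_-,\Lambda_+]$.

(d) For every $B$ and $\lambda_0>0$ there is $c>0$ such that, for all large $A_0$, $\Lambda_-\ge\lambda_0N$ implies $\F_B\le e^{-cN}$.
\end{theorem}

The two bounds in (a) merge both for a fixed box and in the thermodynamic limit.
For a fixed box, $\E$ is linear at small $\varepsilon$.
Hence $\F_1\to e^{-g^2\Phi}$, where $\Phi$ is the largest value of $\Phi(X)$ among the minimizers of $E$.

For $S_x,S_y\to\infty$ with $N/S\to\nu\in(0,1]$, consider the translation-invariant ground states of the lattice gas at filling $\nu$.
Let $\Phi_\infty(\nu)$ be the largest mean-square force per particle among them.
Then
\begin{equation}\label{law}
\lim_{A_0\to\infty}\limsup_{S\to\infty}\Big|\frac{\ln\F_1}{N}+\frac{V^2\,\Phi_\infty(\nu)}{8\pi^2A_0^{3/2}}\Big|=0 .
\end{equation}
Lattice depth and interaction strength thus enter only through $V^2/A_0^{3/2}$.
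By (c), the fraction of particles outside the lowest band lies asymptotically between $c_g\,g^2\Phi_\infty$ and $g^2\Phi_\infty$, with $c_g>0$.

The dependence on filling is contained in $\Phi_\infty$.
We can decide where it vanishes on $[\frac12,1]$ without knowing the crystal at each filling.

\begin{theorem}\label{T2}
$\Phi_\infty(\frac12)=\Phi_\infty(1)=0$, and $\Phi_\infty(\nu)>0$ for every $\nu\in(\frac12,1)$.
Moreover, $\Phi_\infty(\nu)/(1-\nu)\to\sum_a|\mathbf F(a)|^2\approx32$ as $\nu\to1$.
\end{theorem}

The reason is geometric.
The push from one nearest neighbor is too strong for all other particles to compensate, except for the opposite nearest neighbor.
This leaves only two force-free patterns above half filling: the full lattice, and a square grid of filled rows and columns at $\nu=3/4$.
The grid is not a ground state, and neither is a mixture of the full lattice with a pattern of density at most $1/2$.

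Together, the theorems establish the threshold.
At $\nu=1/2$, the higher-band fraction and the fidelity loss per particle vanish as $A_0\to\infty$, however large the fixed value of $g$.
For every $\nu\in(\frac12,1)$ and every $g>0$, both stay positive.
Adding bands improves the overlap in small systems~\cite{BHM}, but by (d) no fixed number of bands prevents its exponential decay with $N$.

The force law also accounts for the trend seen on the $3\times3$ lattice.
The four corners, the corners with the center, and two filled outer rows have $\Phi\approx0.38$, $4.3$, and $37$, respectively.
At $A_0=5$ and $V=10$, the expression $e^{-g^2\Phi}$ gives $0.96$, $0.62$, and $0.016$.
Reference~\cite{BHM} reports fidelities as low as $51\%$ for $N=5$ and $14\%$ for $N=6$.
The comparison is only qualitative, since this lattice is far from deep.

\textit{Discussion and Outlook} ---
We have shown that multiband occupation in a deep dipolar lattice is governed by the unbalanced force on each particle.
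A dense crystal can have a large interaction energy and still stay in the lowest band to leading order, as the checkerboard and the full lattice do.
Part (c) offers an experimental test, because it predicts the populations measured by band mapping from site-resolved images.

Our results are asymptotic, and we have not derived numerical error bars for the depths $5\le A_0\le10$ of Ref.~\cite{BHM}.
We also do not claim that $\Phi_\infty$ vanishes throughout $\nu<1/2$.
Theorem~\ref{T2} says that $1/2$ is its last zero before unit filling.
A natural next step is the regime $V\propto A_0$, where $\varepsilon$ stays finite and the forces can reorder the crystal.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

Unless indicated otherwise, constants $C,c>0$ depend only on $g$ and $C_0$, and $A_0$ is large.
We regard $H$ as an operator on all of $L^2(\Omega^N)$.
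Its ground state is unique and positive, hence bosonic, so trial states need not be symmetrized.

We write $\mathbf x_j=m_j+\mathbf u_j$ with $\mathbf u_j=\sigma\bm\xi_j\in[-\frac12,\frac12]^2$.
The list $\mathbf m=(m_1,\dots,m_N)$ labels a cube in configuration space.
Gradients and integrals refer to the $\xi$ variables.
The symbols $\xi$ and $v$ without particle index denote the vectors in $\mathbb R^{2N}$, and $\Lambda=|v|^2$.
The $\mathbf v_j$ are uniformly bounded and constant on each cube.
In these variables,
\[
\frac H\omega=\sum_j[-\nabla_j^2+\mathcal U(\bm\xi_j)]+\mathcal W,\qquad
\frac{|\bm\xi|^2}{\pi^2}\le\mathcal U(\bm\xi)=\sum_{i=x,y}\frac{\sin^2\pi\sigma\xi_i}{4\pi^2\sigma^2}\le\frac{|\bm\xi|^2}4 ,
\]
where $\mathcal W$ is the total interaction divided by $\omega$, and $V/\omega=g/\sigma$.
With $n_a$ the number of particles in cell $a$, set $D=N-|X|$ and $Q=\sum_an_a(n_a-1)/2\ge D$.

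We use two standard facts.
\begin{itemize}
\item In units of $\omega$, the $\ell$th eigenvalue of a single one-dimensional well tends to $\ell+\frac12$, for Dirichlet or Neumann conditions~\cite{Simon}.
\item A Gaussian probability measure $\gamma$ of unit covariance, conditioned on a cube, satisfies the Poincar\'e and logarithmic Sobolev inequalities $\mathrm{Var}_\gamma f\le\int|\nabla f|^2d\gamma$ and $\mathrm{Ent}_\gamma f^2\le2\int|\nabla f|^2d\gamma$~\cite{BGL}.
\end{itemize}

\subsection*{I. Energy estimates}

\begin{lemma}\label{L1}
For bounded $\mathbf v$ and any $H^1$ function $\psi$ on one cell, with no boundary condition,
\[
q_{\mathbf v}[\psi]:=\int|\nabla\psi|^2+(\mathcal U-\mathbf v\cdot\bm\xi+|\mathbf v|^2-1)|\psi|^2
\ge c\,\|(\nabla+\bm\xi/2-\mathbf v)\psi\|^2-C\sigma^2\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat one coordinate.
Put $s=\sin(\pi\sigma\xi)/(\pi\sigma)$ and $b=(s/2-v)\cos\pi\sigma\xi$.
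Since $b$ vanishes at the cell boundary, $\int|\psi'|^2=\|\psi'+b\psi\|^2+\int(b'-b^2)|\psi|^2$.
A direct computation gives
\[
b'-b^2+\tfrac{s^2}4-v\xi+v^2-\tfrac12=\pi^2\sigma^2\big[s^2(s/2-v)^2-s^2+vs\big]+v(s-\xi)\ge\sigma^2(c\xi^4-C),
\]
because $2|\xi|/\pi\le|s|\le|\xi|$ and $|s-\xi|\le C\sigma^2|\xi|^3$.
The claim follows from $|\xi/2-v-b|\le C\sigma\xi^2$.
\end{proof}

\begin{lemma}\label{L2}
At every point of configuration space,
\[
\frac g\sigma\Big(19D+\frac Q3\Big)-C\sigma|\xi|^2\le\mathcal W-\frac g\sigma E(X)+v\cdot\xi\le C\sigma(|\xi|^2+N)+\frac{CQ}\sigma .
\]
\end{lemma}

\begin{proof}
Choose one representative particle in each occupied cell.
We have $|\nabla^2w(\mathbf x)|\le C(1+|\mathbf x|)^{-5}$, where $\nabla^2w$ is the Hessian.
Taylor expansion therefore gives
$E(X)-\sum_{\rm rep}\mathbf f_{m_j}\cdot\mathbf u_j+O(\sum_j|\mathbf u_j|^2)$
for the sum of $w$ over pairs of representatives.

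For the lower bound, drop $U$ and keep, in addition, only pairs within the same cell.
Arrange the particles of each cell in a chain.
The $D$ consecutive pairs contribute at least $20D-C\sum_j|\mathbf u_j|^2$, since $w(\mathbf x)\ge20-C|\mathbf x|^2$.
Each of the other $Q-D$ pairs contributes more than $1/3$.
Extending $\sum\mathbf f_{m_j}\cdot\mathbf u_j$ to all particles costs at most $D/2+C\sum_j|\mathbf u_j|^2$.

For the upper bound, Young's inequality bounds the pairs that contain a non-representative by
\[
C\sum_{a,b}(1+|a-b|)^{-3}(n_a-1)_+n_b\le CQ .
\]
This also covers the term $\mathbf 1_{|\mathbf x|\le1/2}$ in $U$.
Two representatives within distance $1/2$ lie in neighboring cells and have $|\mathbf u_j-\mathbf u_k|\ge1/2$, so there are at most $C\sum_j|\mathbf u_j|^2$ such pairs.
The remaining part of $U$ contributes at most $C(N+Q)/\omega$.
\end{proof}

Define the configuration excess
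\[
\Gamma=\frac g\sigma\big[E(X)+19D+Q/3-\E(\varepsilon)\big]-\Lambda .
\]
Complete $X$ to a set of $N$ sites.
This raises $E$ by at most $14D$, because $\sum_{a\ne0}w(a)\le8\zeta(2)<14$, and it changes $\Phi$ by $O(D)$.
Also $\Lambda=g^2\Phi(X)+O(D)$.
Hence $\frac g\sigma[E(X)+19D]\ge\frac g\sigma\E(t\varepsilon)+t\Lambda$ for $t=0,1,2$, which gives
\begin{equation}\label{Gam}
\Gamma\ge\frac{gQ}{3\sigma}+\mathrm{dist}(\Lambda,[\Lambda_-,\Lambda_+]).
\end{equation}

For a normalized state $\psi$, let $\Delta=(\av H-E_C)/\omega$.
Let $\mathcal K$ be the sum of the forms $q_{\mathbf v_j}$ over all particles and cubes, and let $\mathfrak a=\nabla+\xi/2-v$.
Lemma~\ref{L2} gives
\begin{equation}\label{low}
\av H/\omega\ge N+\tfrac g\sigma\E(\varepsilon)+\mathcal K+\av\Gamma-C\sigma\av{|\xi|^2}.
\end{equation}
As a trial state, take $\prod\cos(\pi\sigma\xi_{j,i})\,e^{-|\xi-2v|^2/4}$ on a cube that realizes $\E(\varepsilon)$.
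It gives $E_C/\omega\le N+\frac g\sigma\E(\varepsilon)+C\sigma N$.
Since $\mathcal K\ge c\av{|\xi|^2}-CN$, we obtain $\av{|\xi|^2}\le C(N+\Delta)$.
Together with Lemma~\ref{L1} and Eq.~\eqref{Gam}, this yields
\begin{equation}\label{coer}
c\|\mathfrak a\psi\|^2+\av\Gamma-C\sigma^2N\le\mathcal K+\av\Gamma\le\Delta+C\sigma(N+\Delta),\qquad
\av Q\le C\sigma(N+\Delta).
\end{equation}
Equation~\eqref{low} for $\psi=\Psi$ now proves the formula for $E_C$ in Theorem~\ref{T1}(b).
Applying Lemma~\ref{L1} with $(1-\lambda)\mathbf v_j$ in place of $\mathbf v_j$ gives, for $0<\lambda\le1$,
\begin{equation}\label{disp}
\mathcal K\ge-\lambda\av{v\cdot\xi}+(2\lambda-\lambda^2)\av\Lambda-C\sigma^2N .
\end{equation}

\subsection*{II. Band populations and lowest-band energy}

In one dimension, let $h_1$ be the one-particle Hamiltonian and $p_\ell$ the projector on band $\ell$.
Let $\chi_{\ell,a}$ be the $\ell$th Hermite function at site $a$, cut off smoothly and evenly to $|u|<1/4$ and normalized.
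Let $\tilde p_\ell$ project on the span of the $\chi_{\ell,a}$.

By Dirichlet-Neumann bracketing, band $\ell$ lies within $o(\omega)$ of $\omega(\ell+\frac12)$.
The $\chi_{\ell,a}$ have disjoint supports, so $\|(h_1/\omega-\ell-\frac12)\tilde p_\ell\|=o(1)$.
The two projectors have equal rank, and therefore $\|p_\ell-\tilde p_\ell\|=o(1)$ uniformly in the box size.
We write $p,\tilde p$ for the two-dimensional lowest-band projectors, and $z=\|p-\tilde p\|=o(1)$.

On each cube, let $\Pi_j$ project particle $j$ onto the normalized function $\gamma_j^{1/2}\propto e^{-|\bm\xi_j-2\mathbf v_j|^2/4}$.
The Poincar\'e inequality gives $\sum_j\|(1-\Pi_j)\psi\|^2\le\|\mathfrak a\psi\|^2$.
Let $0\le O\le1$ be a one-particle operator that acts within each cell.
For $\Delta\le N$, Eq.~\eqref{coer} and the Cauchy-Schwarz inequality imply
\begin{equation}\label{coh}
\Big|\sum_j\av{O_j}-\Big\langle\sum_j(\gamma_j^{1/2},O\gamma_j^{1/2})\Big\rangle\Big|\le C\sqrt{N(\Delta+\sigma N)} .
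\end{equation}
Take $\psi=\Psi$ and $O=\tilde p_{\ell_x}\otimes\tilde p_{\ell_y}$.
The coherent-state overlaps are Poisson weights, which gives the first claim of (c).
The second follows from Eqs.~\eqref{Gam} and \eqref{coer}.

To finish (b), let $\psi=P_1\psi$.
Since $\Lambda_-\le CN$, we may assume $\Delta\le CN$.
We have $\|(1-\tilde p_j)\psi\|\le z$ and $\tilde p\,\bm\xi\,\tilde p=0$, and $\tilde p_j$ commutes with $\mathbf v_j$.
Thus $|\av{v\cdot\xi}|\le Cz\sum_j(1+\|\bm\xi_j\psi\|)=o(N)$.
Equation~\eqref{disp} with $\lambda=1$ then gives $\Delta\ge\av{\Lambda+\Gamma}-o(N)\ge\Lambda_--o(N)$.

\subsection*{III. Upper bounds on the fidelity}

We combine Agmon's identity~\cite{Agmon} with the Herbst argument~\cite{BGL}.
For a real Lipschitz function $G$, let $\av\cdot_t$ denote expectations in the normalized state proportional to $e^{-tG}\Psi$, and let $\Delta_t$ be its excess energy.
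Then
\begin{equation}\label{herbst}
\Delta_t=t^2\av{|\nabla G|^2}_t,\qquad
\ln\F_B\le\ln\|P_Be^G\|^2+\ln\|e^{-G}\Psi\|^2=\ln\|P_Be^G\|^2-\int_0^12\av G_t\,dt .
\end{equation}

\textit{The lowest band.}
We would like to take $2G=v\cdot\xi-\Lambda/2$, but this function jumps between cubes and must be regularized.
Let $R=\sqrt{\ln[1/(z+\sigma)]}$, so that $R\to\infty$, $\sigma R\to0$, and $ze^{CR}\to0$.
Define $y$ componentwise by $y=\mathrm{sgn}(\xi)\min\{|\xi|,(2R-|\xi|)_+\}$, and put
\[
\tilde n_a=\max_j(1-2|\mathbf x_j-a|_\infty)_+,\qquad
\tilde{\mathbf v}_a=g\sum_b\mathbf F(a-b)\tilde n_b,\qquad
\mathcal D=N-\sum_a\tilde n_a,
\]
\[
2G=\sum_j\tilde{\mathbf v}_{m_j}\cdot\mathbf y_j-\frac12\sum_a\tilde n_a|\tilde{\mathbf v}_a|^2-C_1R\,\mathcal D .
\]
This $G$ is Lipschitz, because $\mathbf y_j$ vanishes near the cell boundaries.
We have $D\le\mathcal D\le Q+2\sigma\sqrt N|\xi|$.
Summability of $\mathbf F$ gives $\sum_j|\tilde{\mathbf v}_{m_j}-\mathbf v_j|\le C\mathcal D$.
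For a sufficiently large constant $C_1$, it follows that
\begin{equation}\label{GY}
Y-2C_1R\,\mathcal D\le2G\le Y,\qquad Y:=v\cdot y-\Lambda/2 .
\end{equation}

Since $p\le\tilde p+z$, we have $P_1\le(\tilde p+z)^{\otimes N}$.
The operator on the right and $e^Y$ both preserve each cube and factorize on it.
With $\chi$ the cut-off ground Gaussian of a cell, this gives
\begin{equation}\label{norm}
\|P_1e^G\|^2\le\sup_{\mathbf v}\Big[(\chi,e^{\mathbf v\cdot\mathbf y-|\mathbf v|^2/2}\chi)+ze^{CR}\Big]^N=e^{o(N)} .
\end{equation}
The supremum runs over the bounded range of the $\mathbf v_j$, and the scalar product tends to $1$ by dominated convergence.

Next we estimate $\nabla G$.
Differentiating the $\mathbf y_j$ produces a vector of squared length at most $\frac14\sum_j|\tilde{\mathbf v}_{m_j}|^2\le\Lambda/4+C\mathcal D$.
Almost everywhere, each $\tilde n_a$ depends on at most one particle and has gradient at most $2\sigma$.
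Moreover,
\[
|\partial G/\partial\tilde n_a|\le CR\Big[1+\sum_bn_b(1+|a-b|)^{-4}\Big],
\]
and the squares of these quantities sum over $a\in X$ to at most $CR^2(N+Q)$.
Therefore $|\nabla G|^2\le\Lambda/4+C\mathcal D+C\sigma R(N+Q)$.

With Eq.~\eqref{coer}, this first gives $\Delta_t\le CN$ for $0\le t\le1$.
It follows that $\av{|\xi|^2}_t\le CN$ and $\av{\mathcal D}_t\le C\sigma N$, and then that $\mathcal K+\av\Gamma_t\le t^2\av\Lambda_t/4+o(N)$.
Also $\av{|v\cdot(\xi-y)|}_t\le C\av{|\xi|^2}_t/R=o(N)$.
Equation~\eqref{disp} with $\lambda=t/2$, followed by Eqs.~\eqref{GY} and \eqref{Gam}, yields
\[
2\av G_t\ge\big(\tfrac32-t\big)\av\Lambda_t+\tfrac2t\av\Gamma_t-\tfrac{o(N)}t\ge\big(\tfrac32-t\big)\Lambda_--\tfrac{o(N)}t .
\]
Near $t=0$ we use $|\av G_t|\le CN$ instead.
Since $\int_0^1(\frac32-t)\,dt=1$, Eqs.~\eqref{herbst} and \eqref{norm} prove $-\ln\F_1\ge\Lambda_--o(N)$.

\textit{Finitely many bands.}
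Assume $\Lambda_-\ge\lambda_0N$.
The $\mathbf v_j$ are bounded, so there is $\eta>0$ with the following property.
If $\av\Lambda\ge\lambda_0N/2$, then on average at least $\eta N$ particles have $|\mathbf v_j|\ge\eta$.

Put $\zeta(\bm\xi)=\min\{1,(|\bm\xi|-r)_+/\eta\}$ and $G=\beta\sum_j\zeta(\bm\xi_j)$.
Let $y_r=\eta\Pr(Z\ge r-\eta)$, with $Z$ a standard normal variable.
By Sec.~II and the decay of Hermite functions, the compression of $\zeta$ to the bands $\ell_x,\ell_y<B$ has norm at most $C_Br^{4B}e^{-r^2/2}+o(1)$.
Fix $r$ so large that this is at most $y_r/6$ for large $A_0$.
For small $\beta$, convexity gives
\[
\|P_Be^G\|^2\le[1+(e^{2\beta}-1)y_r/6]^N\le e^{\beta y_rN/2}.
\]
On the other hand, $\Delta_t\le\beta^2N/\eta^2$.
For small fixed $\beta$ and large $A_0$, Eqs.~\eqref{Gam} and \eqref{coer} therefore give $\av\Lambda_t\ge\lambda_0N/2$.
The Gaussian $\gamma_j$ is centered at $2\mathbf v_j$, so Eq.~\eqref{coh} gives $\av{\sum_j\zeta(\bm\xi_j)}_t\ge y_rN/2$.
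Equation~\eqref{herbst} now shows $\F_B\le e^{-\beta y_rN/2}$, which is (d).

\subsection*{IV. Lower bound on the fidelity}

\begin{lemma}\label{L3}
In one dimension there are $\delta=o(1)$ and nonnegative functions $\phi_a$ in the exact lowest band, one for each site, with the following properties.
Their Gram matrix is at most $1+\delta$, and on cell $a$
\[
\phi_a\ge(1-\delta)(2\pi)^{-1/4}\cos(\pi\sigma\xi)\,e^{-(1+\delta)\xi^2/4}.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\frac12)$, which we send to zero slowly at the end.
Set $c_b=\theta^{|b-a|}$, $\chi_b=\chi_{0,b}$, and $\phi_a=p_0\sum_bc_b\chi_b$.
The Gram matrix is at most $(1+\theta)^2/(1-\theta)^2$.

Let $\psi_0$ be the positive periodic solution of $h_1\psi_0=e_0\psi_0$ with $\psi_0(0)=1$.
It is even.
It decreases on $[0,\frac12]$, because $\psi_0'$ vanishes at both ends and $\psi_0''$ changes sign once, from negative to positive.
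It is exponentially small in $\sqrt{A_0}$ for $\frac14\le|u|\le\frac12$~\cite{Agmon}.
Bracketing, with a cut-off $\psi_0$ as Dirichlet trial function, therefore shows that $M=(h_1-e_0)p_0$ has norm at most $Ce^{-c\sqrt{A_0}}$.

\emph{Values at the sites.}
We use the Combes-Thomas method~\cite{CT} with $\varrho(x)=|x-b|\ln(2/\theta)$.
Conjugation by $e^{\varrho}$ or $e^{2\varrho}$ changes $h_1/\omega$ by a form of relative size $O(\sigma)$.
The contour integral around the lowest band gives $\|e^\varrho p_0e^{-\varrho}-p_0\|=o(1)$ and $\|e^{2\varrho}Me^{-2\varrho}\|\le C\omega$.
By the three-lines theorem, $\mu:=\sup_b\|e^\varrho Me^{-\varrho}\|=o(1)$.
Hence $\|e^\varrho M^k\chi_b\|\le2\mu^k$ for $k\ge1$, and $\|e^\varrho(p_0-1)\chi_b\|=o(1)$.

The value of a function $f$ at a site is bounded by $C(\|f\|+\|h_1f\|/\omega)$, with norms taken over that cell.
Using $\sum_bc_b(\theta/2)^{|b-b'|}\le3c_{b'}$, we obtain
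\begin{equation}\label{sites}
\phi_a(b)=(2\pi)^{-1/4}c_b\,[1+o(1)],\qquad|(M^k\phi_a)(b)|\le C\mu^kc_b\quad(k\ge1).
\end{equation}

\emph{Values between the sites.}
In this step we use the unscaled coordinate $x$.
Let
\[
\mathcal L=\psi_0^{-1}(h_1-e_0)\psi_0=-\pi^{-2}\psi_0^{-2}\partial_x\psi_0^2\partial_x .
\]
Let $\mathcal I[f]$ solve $\mathcal L\,\mathcal I[f]=0$ between the sites, equal $f$ at the sites, and vanish at the walls.
Let $\mathcal G$ be the inverse of $\mathcal L$ with zero values at the sites and walls.
Both maps preserve positivity.

On $[0,1]$, symmetry and the monotonicity of $\psi_0$ give
\[
(\mathcal G1)'(x)=\pi^2\psi_0^{-2}(x)\int_x^{1/2}\psi_0^2\le\pi^2(\tfrac12-x)\qquad(0\le x\le\tfrac12),
\]
so $\mathcal G1\le\pi^2/8$.
On an interval $[0,\frac12]$ that ends at a wall, put $k(x)=\int_0^x\psi_0^{-2}$ and $\eta(x)=1-k(x)/k(\frac12)$.
The kernel of $\mathcal G$ satisfies
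\[
\mathcal G(x,s)=\pi^2\psi_0^2(s)\,k(\min\{x,s\})\,\eta(\max\{x,s\})\le\pi^2s\,\eta(x),
\]
so $\mathcal G1\le\pi^2\eta/8$.
In both cases $\mathcal G\,\mathcal I[c]\le(\pi^2/8\theta)\,\mathcal I[c]$.

Iterating the identity $f=\mathcal I[f]+\mathcal G\mathcal Lf$ gives $\phi_a/\psi_0=\sum_{k\ge0}\mathcal G^k\mathcal I[M^k\phi_a]$.
The remainder tends to zero because $\pi^2\|M\|/8<1$ and the band is finite dimensional.
By Eq.~\eqref{sites},
\[
\phi_a\ge(2\pi)^{-1/4}[1-o(1)]\,\psi_0\,\mathcal I[c]\ge0 .
\]

\emph{The bound on cell $a$.}
Since $\eta$ is concave, $\mathcal I[c]\ge\eta(|u|)\ge1-2|u|\ge e^{-C|u|}\cos\pi u$ on this cell.
For $\xi\ge0$, the function $d=-\partial_\xi\ln\psi_0-\xi/2$ obeys $\partial_\xi d\ge d(d+\xi)-\delta_1^2$, where $\delta_1^2=|e_0/\omega-\frac12|=o(1)$.
If $d$ ever exceeded $\delta_1$, it would keep increasing, whereas it is negative at the cell boundary.
Thus $\psi_0\ge e^{-\xi^2/4-\delta_1|\xi|}$.
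The inequality $|\xi|\le1+\xi^2/4$ finishes the proof.
\end{proof}

Let $\Psi_{\mathbf m}$ be the restriction of $\Psi$ to cube $\mathbf m$, and let $\pi_{\mathbf m}=\|\Psi_{\mathbf m}\|^2$.
Call $\mathbf m$ \emph{good} if $\Gamma+\|\mathfrak a\Psi_{\mathbf m}\|^2/\pi_{\mathbf m}\le\sqrt\sigma N$.
By Eq.~\eqref{coer} and Markov's inequality, the good cubes have total weight at least $1-C\sqrt\sigma$.

Fix a good cube, enlarge $\delta$ so that $\delta\ge\sqrt\sigma$, and put $\kappa=1+\delta$.
For $\bm\beta\in\mathbb R^{2N}$ with bounded components, define on this cube
\[
\Theta_{\bm\beta}=(2\pi)^{-N/2}\,e^{-\kappa|\xi|^2/4+\bm\beta\cdot\xi}\prod_{j,i}\cos\pi\sigma\xi_{j,i}.
\]
Differentiation, with $-\sigma\tan(\pi\sigma\xi_{j,i})(\kappa\xi_{j,i}-2\beta_{j,i})\le C\sigma^2$, gives
\[
-\nabla^2\Theta_{\bm\beta}/\Theta_{\bm\beta}\le\kappa N-|\kappa\xi/2-\bm\beta|^2+C\sigma^2N .
\]
By Lemma~\ref{L2}, the formula for $E_C$, and Eq.~\eqref{Gam},
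\[
\sum_j\mathcal U(\bm\xi_j)+\mathcal W-E_C/\omega\le\kappa^2|\xi|^2/4-v\cdot\xi+\Lambda-N+C\sqrt\sigma N .
\]
The function $\Theta_{\bm\beta}$ vanishes on the boundary of the cube with nonpositive outward derivative, and $\Psi\ge0$.
Green's formula and $H\Psi=E_C\Psi$ therefore give
\begin{equation}\label{sub}
0\le\frac1\omega\int_{\mathbf m}\Psi\,(H-E_C)\Theta_{\bm\beta}
\le\int_{\mathbf m}\Psi\,\Theta_{\bm\beta}\big[(\kappa\bm\beta-v)\cdot\xi+\Lambda-|\bm\beta|^2+C\delta N\big].
\end{equation}

Choose $\bm\beta(\tau)=(1-e^{-\kappa\tau})v/\kappa$, so that $\dot{\bm\beta}=v-\kappa\bm\beta$.
For $I(\tau)=\int_{\mathbf m}\Psi\,\Theta_{\bm\beta(\tau)}$, Eq.~\eqref{sub} reads $\dot I\le(\Lambda-|\bm\beta|^2+C\delta N)I$.
Integrate up to $T=\delta^{-1/2}$ and use $\int_0^\infty[1-(1-e^{-\tau})^2]\,d\tau=\frac32$.
This gives
\begin{equation}\label{I0}
\ln I(0)\ge\ln I(T)-\tfrac32\Lambda-o(N).
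\end{equation}

To bound $I(T)$, let $\rho=\Psi_{\mathbf m}^2/\pi_{\mathbf m}$ and $\gamma=\prod_j\gamma_j$.
By the logarithmic Sobolev inequality, the relative entropy satisfies
\[
\mathcal S=\int\rho\ln(\rho/\gamma)\le2\|\mathfrak a\Psi_{\mathbf m}\|^2/\pi_{\mathbf m}=o(N).
\]
Write $\Theta_{\bm\beta(T)}=e^{\Lambda-J}\gamma^{1/2}$.
Then $J$ is a sum of $2N$ one-coordinate terms of the form
\[
-\ln\cos\pi\sigma\xi+\delta\xi^2/4+o(1)\,\xi+o(1).
\]
Since $\cos^{-1/2}$ is integrable up to its zeros, each factor of $\int\gamma\,e^{J/2}$ tends to $1$.
The entropy inequality gives $\int\rho J\le2\mathcal S+2\ln\int\gamma\,e^{J/2}=o(N)$.
By Jensen's inequality,
\[
I(T)=\sqrt{\pi_{\mathbf m}}\,e^\Lambda\int\rho\sqrt{\gamma/\rho}\;e^{-J}
\ge\sqrt{\pi_{\mathbf m}}\,e^{\Lambda-\mathcal S/2-\int\rho J}\ge\sqrt{\pi_{\mathbf m}}\,e^{\Lambda-o(N)}.
\]
On a good cube $\Lambda\le\Lambda_++o(N)$.
Equation~\eqref{I0} thus gives $I(0)\ge\sqrt{\pi_{\mathbf m}}\,e^{-\Lambda_+/2-o(N)}$.

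Finally, use products of the orbitals of Lemma~\ref{L3} to form the lowest-band state
\[
\Xi=\sum_{\mathbf m\ \rm good}\sqrt{\pi_{\mathbf m}}\bigotimes_j\phi_{m_j}.
\]
It satisfies $\|\Xi\|\le e^{o(N)}$.
Each tensor product is nonnegative everywhere and is at least $(1-\delta)^{2N}\Theta_0$ on its own cube.
Hence $(\Xi,\Psi)\ge e^{-\Lambda_+/2-o(N)}$.
This proves $-\ln\F_1\le\Lambda_++o(N)$ and completes Theorem~\ref{T1}.

\subsection*{V. The lattice gas}

\textit{Thermodynamic limit.}
For a translation-invariant probability measure $\mu$ on $\{0,1\}^{\mathbb Z^2}$, set
\[
E(\mu)=\tfrac12\sum_{a\ne0}w(a)\mu(n_0n_a),\qquad\Phi(\mu)=\mu(n_0|\mathbf f_0|^2).
\]
Both functionals are affine and weakly continuous.
Let $e(\nu,\varepsilon)$ be the minimum of $E(\mu)-\varepsilon\Phi(\mu)$ at density $\nu$.
The ground states of the main text are the minimizers at $\varepsilon=0$, and $\nu\Phi_\infty(\nu)$ is the maximum of $\Phi(\mu)$ over them.

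The interactions are absolutely summable, so $\E(\varepsilon)/S\to e(\nu,\varepsilon)$.
For the lower bound, average finite minimizers over translations and pass to a weak limit.
For the upper bound, tile the box with large independent samples of a minimizing measure and adjust $o(S)$ occupations.
By compactness, the right derivative of $e(\nu,\cdot)$ at $0$ is $-\nu\Phi_\infty(\nu)$.
Thus both $\Lambda_\pm/N$ tend to $g^2\Phi_\infty(\nu)$ when first $S\to\infty$ and then $\varepsilon\to0$.
This proves Eq.~\eqref{law}.

\textit{Half and unit filling.}
The checkerboard is a familiar ground state for power-law repulsion~\cite{FILS,Capogrosso}.
We verify its uniqueness for the regularized $w$.
Write $w=|a|^{-3}-r(a)$, where $r$ is radially decreasing and $0\le r\le\alpha|a|^{-6}$.
We use $|a|^{-3}=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}e^{-t|a|^2}dt$.

By the Jacobi triple product, $\vartheta_t(k)=\sum_ne^{-tn^2}\cos nk$ is a product of positive increasing affine functions of $c=1+\cos k$.
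It therefore lies above its tangent at $c=0$.
The slope of that tangent is $\partial_t\vartheta_t(\pi)>0$, and $\vartheta_t(\pi)\to1$ as $t\to\infty$.
Put $c_i=1+\cos k_i$.
The Fourier series of $|a|^{-3}$ at $\mathbf k$ then exceeds its value at $(\pi,\pi)$ by at least
\[
\frac{c_x+c_y}{\sqrt\pi}\int_0^\infty t^{1/2}\,\partial_t\vartheta_t(\pi)^2\,dt
\ge\frac{1-\vartheta_1(\pi)^2}{\sqrt\pi}(c_x+c_y)\ge\frac{c_x+c_y}2 ,
\]
where $\vartheta_1(\pi)<0.31$.
By the inequality $1-\cos n\varphi\le n^2(1-\cos\varphi)$, the corresponding difference for $r$ is at most
\[
\tfrac12(c_x+c_y)\sum_{a\ne0}r(a)|a|^2\le4\alpha\zeta(3)(c_x+c_y)\le\tfrac14(c_x+c_y).
\]
So $\hat w$ has its unique minimum at $(\pi,\pi)$.

At density $1/2$, the spectral measure of $n_a-\frac12$ has total mass $1/4$.
For a minimizer it must be concentrated at $(\pi,\pi)$, so almost every configuration is a checkerboard.
The checkerboard and the full lattice are symmetric under inversion about every particle.
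Hence $\Phi_\infty(\frac12)=\Phi_\infty(1)=0$.

\textit{Force-free configurations.}
The horizontal force at the origin is
\[
f_x=\sum_{a_x>0}F_x(a)\,[n_{(-a_x,a_y)}-n_{(a_x,a_y)}],\qquad0<F_x(a)\le3a_x|a|^{-5}.
\]
Here $F_x(1,0)>2.72$ and $1.02<2F_x(1,1)<1.03$.
The other terms with $a_y=0$ have total weight at most $3[\zeta(4)-1]<0.25$.
We have $\sum_{y\ne0}x(x^2+y^2)^{-5/2}\le4/(3x^3)$ by comparison with the integral.
The other terms with $a_y\ne0$ therefore have total weight at most
\[
4[\zeta(3)-1]+6\Big(5^{-5/2}+\sum_{y\ge3}y^{-5}\Big)<0.95 .
\]

Suppose that the force vanishes on every particle.
Since $2.72>1.03+0.25+0.95$, the left and right neighbors of each particle have equal occupation.
A row that contains an adjacent pair is therefore full, and the same holds for columns.
If there is no full row or no full column, the density is at most $1/2$.

Otherwise, let row $0$ and column $0$ be full.
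If column $2$ were not full, the sites $(2,\pm1)$ would be empty.
The particle at $(1,0)$ receives no net force from its own row, so it would feel $f_x>1.02-0.95>0$.
By induction and symmetry, all even columns and all even rows are full.
If any further site is occupied, two adjacent columns are full, and then so is every row.
Thus the configuration is either full or the grid whose holes form a translate of $2\mathbb Z^2$.

\textit{The grid is not a ground state.}
Exchanging particles and holes changes $E(\mu)$ by an affine function of the density, so we may compare hole patterns.
Shifting every second row of holes by one site lowers the energy per hole by $\sum_{y=2,6,10,\dots}\sum_x(-1)^xw(x,y)$.

For $|a|^{-3}$, each inner sum equals $\frac2{\sqrt\pi}\int_0^\infty t^{1/2}e^{-ty^2}\vartheta_t(\pi)\,dt>0$.
For $y=2$, truncating the alternating series gives the lower bound
\[
\tfrac18+2\big(-5^{-3/2}+8^{-3/2}-13^{-3/2}+20^{-3/2}-29^{-3/2}\big)>0.0013 .
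\]
The alternating sums of $r$ have total modulus at most $\alpha\sum_{y=2,6,\dots}y^{-6}<0.0008$.
The shift therefore lowers the energy strictly.

\textit{Fillings between $1/2$ and $1$.}
Suppose that $\mu$ is a ground state at $\nu\in(\frac12,1)$ with $\Phi(\mu)=0$.
The function $e(\nu)=e(\nu,0)$ is convex.
Almost every ergodic component of $\mu$ is force-free, is a ground state at its own density, and lies on a fixed supporting line of $e$ at $\nu$.
By the previous two steps, each such component is full or has density at most $1/2$.
Both types must occur, so $e$ is affine on $[\frac12,1]$.

By particle-hole symmetry, $e$ is then affine on $[0,\frac12]$.
This gives
\[
e(\tfrac14)=\tfrac12e(\tfrac12)=\tfrac18\sum_{a\ne0}w(\sqrt2\,a).
\]
But the lattice $2\mathbb Z^2$ has density $1/4$ and the smaller energy $\frac18\sum_{a\ne0}w(2a)$.
This contradiction proves $\Phi_\infty(\nu)>0$.

\textit{Dilute holes.}
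Let $\bar n=1-n$, and let $\bar\nu=1-\nu\to0$.
Comparison with dilute square lattices gives $e(\bar\nu)=o(\bar\nu)$.
In any ground state at filling $\nu$, it follows that $\mu(\bar n_a\bar n_b)=o(\bar\nu)$ for fixed $a\ne b$.
Since $\mathbf f_0=\sum_a\mathbf F(a)\bar n_a$ and $\mathbf F$ is summable, dominated convergence gives
\[
\Phi(\mu)=\bar\nu\sum_a|\mathbf F(a)|^2+o(\bar\nu).
\]
This completes the proof of Theorem~\ref{T2}.

\end{document}
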